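\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{fact}[prop]{Fact}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{const}[prop]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{The independence property in finite ordered structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

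\begin{document}

\begin{abstract}
We show that a strong or superrosy theory with a definable well-ordering is NIP. This applies to all ultraproducts of finite linearly ordered structures, for which inp-minimality is therefore the same as dp-minimality, and finite burden the same as finite dp-rank. In the other direction, we construct a class of finite ordered graphs whose infinite ultraproducts are NTP$_2$ and rosy, but neither simple nor NIP. The construction also gives NTP$_2$ expansions with the independence property of $(\N,<)$, of Presburger arithmetic, and of the real field by a closed discrete set.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Ga}, Garc\'ia introduces o-asymptotic classes as an ordered counterpart of the 1-dimensional asymptotic classes of Macpherson and Steinhorn \cite{MS}. The latter include the finite fields and the Paley graphs, whose ultraproducts are supersimple and have the independence property (IP). Garc\'ia proves that infinite ultraproducts of an o-asymptotic class are inp-minimal and superrosy, and he expects some of them to be neither simple nor NIP \cite[Section 5.1]{Ga}. His examples, however, are all NIP.

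Behind this lies a question that does not depend on any counting axiom: can the randomness found in simple theories coexist tamely with a \emph{finite} linear order? We answer it for the two usual common generalizations of simplicity and o-minimality, NTP$_2$ and rosiness, and for their strengthenings, strength and superrosiness. The relevant feature of finite orders is the following.

\begin{defn}
A complete theory is \emph{definably well-ordered} if it has a $\emptyset$-definable linear order $<$ on its universe such that, in every model, every non-empty set definable with parameters has a least element.
\end{defn}

Ultraproducts of finite linearly ordered structures have this property, and so do arbitrary expansions of ordinals. After naming $0$, so do arbitrary expansions of $(\Z,<)$, with the order $0,1,2,\ldots,-1,-2,\ldots$. Our two main results are as follows.

\begin{thmA}
If a definably well-ordered theory is strong or superrosy, then it is NIP.
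\end{thmA}

\begin{thmB}
There is a class of finite linearly ordered graphs all of whose infinite ultraproducts are NTP$_2$ and rosy, and have IP. Moreover, each of $(\N,<)$, $(\Z,+,<)$ and $(\R,+,\cdot,<)$ has an expansion by one binary relation which is NTP$_2$ and has IP. In the last case the relation is a closed discrete subset of $\R^2$.
\end{thmB}

Thus either one of Garc\'ia's two conclusions forces NIP on an arbitrary class of finite ordered structures. Classes of the mixed kind he was looking for do exist, but only one level higher in the classification hierarchy. In particular, the hypotheses of Theorem A cannot be relaxed to NTP$_2$ and rosiness, even when these are assumed together.

The closest earlier results that we know are these. Dolich and Goodrick \cite{DG} show that Presburger arithmetic has no proper strong expansion, which gives the strong case of Theorem A for expansions of $(\Z,+,<)$. Their argument depends on the group operation. They also show that an o-minimal structure with a generic predicate is inp-minimal, so a linear order alone does not force NIP. A \emph{hereditary} class of finite ordered graphs is either NIP or interprets all finite graphs \cite{Tw}; our classes need not be hereditary. Shelah and Simon \cite{SS} show that adding a linear order can destroy NIP. Without the order, NTP$_2$ expansions of $(\Z,+)$ are constructed in \cite{CEHJR}. NIP and NTP$_2$ expansions of the real line by closed sets are studied in \cite{Wa,AG}, and NIP and distality for expansions of $(\N,<)$ and of the real field in \cite{En}. We know of no earlier NTP$_2$ expansion of $(\N,<)$ with IP.

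The plan of the paper is the following. In Section 2 we show that, in an NTP$_2$ or rosy definably well-ordered theory, a definable set with IP contains a definable family of disjoint infinite blocks whose index set again has IP. In Section 3 we iterate this decomposition and prove Theorem A. Section 4 presents the class of ordered graphs, and Section 5 transfers it to the integers and the reals. Two stable embeddedness statements needed there are verified in the Appendix.

\subsection{Strong theories and theories with NTP$_2$}

We work in a saturated monster model $\M$ of a complete theory $T$, and ``definable'' allows parameters.

\begin{defn}
An \emph{inp-pattern of depth $\kappa$} consists of $\kappa$ rows of formulas $\{\varphi_\alpha(x,b_{\alpha,j}):j<\omega\}$ such that row $\alpha$ is $k_\alpha$-inconsistent for some $k_\alpha<\omega$, while every choice of one formula from each row is consistent. The theory is \emph{strong} if it has no inp-pattern of depth $\omega$, and \emph{NTP$_2$} if it has none in which $\varphi_\alpha$ and $k_\alpha$ are independent of $\alpha$. Its \emph{burden} is the supremum of the depths of inp-patterns with $|x|=1$, and it is \emph{inp-minimal} if its burden is at most $1$.
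\end{defn}

The rows of an inp-pattern can be taken mutually indiscernible \cite{Ch}.

\begin{fact}[\cite{Ad1}, {\cite[Chapter 4]{Si}}]\label{nip}
In an NIP theory, burden equals dp-rank. Given $|T|^+$ mutually indiscernible sequences and a finite tuple $a$ in such a theory, one of the sequences is indiscernible over $a$.
\end{fact}

\subsection{Rosy theories}

We need only the formal properties of thorn-forking.

\begin{fact}[\cite{On,EO,Ad2}]\label{rosy}\
\begin{enumerate}
\item A theory $T$ is rosy if and only if $T^{eq}$ has a strict independence relation: a ternary relation satisfying invariance, monotonicity, base monotonicity, transitivity, normality, extension, finite character, local character and anti-reflexivity. In that case thorn-independence is such a relation, and it is symmetric.
\item A theory is rosy if and only if all its local thorn-ranks are finite. Hence rosiness passes to interpretable structures, and it holds if it holds for all reducts to finite sublanguages.
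\item A rosy theory is superrosy if and only if no type in finitely many variables has an infinite chain of thorn-forking extensions.
\end{enumerate}
\end{fact}

By (1), if $x$ and $y$ are thorn-independent over $B$ in a rosy theory, and $c$ is a tuple from $\dcl(Bx)$ or from $\dcl(By)$, then
\begin{equation}\label{meet}
\dcl(Bcx)\cap\dcl(Bcy)\subseteq\acl(Bc).
\end{equation}

\begin{lemma}\label{rosybound}
Let $T$ be rosy and $f(x,t)$ an $A$-definable function. There is a finite bound on those $n$ for which there exist $x,t_1,\ldots,t_n$ such that the elements $d_k=f(x,t_k)$ satisfy $d_k\notin\acl(A\,t_{\le k}\,d_{<k})$ for all $k\le n$.
\end{lemma}

\begin{proof}
Otherwise compactness gives such a sequence $(t_\alpha)$ of any prescribed length. By \eqref{meet} with $c=t_\alpha$, the tuple $x$ is thorn-dependent on $t_\alpha d_\alpha$ over $A\,t_{<\alpha}d_{<\alpha}$ for every $\alpha$. This contradicts local character.
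\end{proof}

\subsection{Shattering and indiscernibles}

Fix a formula $\varphi(x,y)$ with $|x|=1$. The \emph{pattern} of $x$ on a tuple $w=(y_1,\ldots,y_\ell)$ is the sequence of truth values of the $\varphi(x,y_i)$. A set $X\subseteq\M$ \emph{shatters} $w$ if its elements realize all $2^\ell$ patterns. It shatters a family of tuples if it shatters the concatenation of every finite subfamily.

A definable set $X$ \emph{has IP} if it shatters an infinite family for some $\varphi$. The theory has IP exactly when $\M$ does. If $X$ does not have IP, then by compactness and the Sauer--Shelah lemma its elements realize only polynomially many $\Delta$-types over $n$ parameters, for each finite set $\Delta$ of formulas. In particular, if a finite union of definable sets has IP, then so does one of them. See \cite{Si} for these facts.

\begin{fact}\label{extract}
Let $I_1,\ldots,I_N$ be mutually indiscernible over $B$. Let $p(z)$ be a consistent partial type over $BI_1\cdots I_N$, in a small tuple of variables, which is preserved by order-preserving changes of indices in each $I_k$. Then $p$ has a realization $c$ such that $I_1,\ldots,I_N$ are mutually indiscernible over $Bc$.
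\end{fact}

Indeed, one takes any realization, extracts mutually indiscernible sequences over it by Ramsey's theorem and compactness, and moves them back to the $I_k$ by an automorphism over $B$.

\section{Shattering in intervals and a block decomposition}

Throughout this section, \emph{$T$ is definably well-ordered, and is NTP$_2$ or rosy}. Fix a set $X\subseteq\M$ and a formula $\varphi(x,y)$, both defined over $A$.

\medskip\noindent\textbf{Notation.} An \emph{interval} is a set $[a,b]=\{x\in X:a\le x\le b\}$ with $a\le b$ in $X$. When used as a parameter, an interval stands for its endpoints. For $x\in X$ and a finite tuple $t$ of parameters for $\varphi$, let $r(x,t)$ be the least $d$ such that $[x,d]$ shatters $t$, when there is one. The members of the sequences below are finite tuples of parameters for $\varphi$.
\medskip

The first lemma finds an interval inside which shattering boundedly many members of one sequence forces the shattering of any $m$ members of another.

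\begin{lemma}\label{force}
Let $m\ge1$, and let $F$ be an interval shattering a $\Q$-indexed sequence $J$ which is indiscernible over $AF$. Then there are an interval $G\subseteq F$, an infinite subsequence $J'$ of $J$, a $\Q$-indexed sequence $J''$ and an integer $K\geq 1$ such that:
\begin{enumerate}
\item $J''$ is indiscernible over $AG$, and $G$ shatters $J''$;
\item every subinterval of $G$ that shatters some $K$ members of $J''$ shatters every $m$ members of $J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $J$ into $N$ consecutive subsequences $I_1,\ldots,I_N$, each reindexed by $\Q$, where $N$ will be chosen below. Let $t_j$ be the concatenation of $m$ members of $I_j$; its length does not depend on $N$. For non-empty $S\subseteq\{1,\ldots,N\}$, let $J_S$ be the sequence whose $q$-th member concatenates the $q$-th members of the $I_i$, $i\in S$. Call an interval $G\subseteq F$ \emph{$S$-good} if it shatters $J_S$ and the $I_i$, $i\in S$, are mutually indiscernible over $AG$. Thus $F$ is $\{1,\ldots,N\}$-good.

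Suppose there are $S$ with $|S|\ge2$, an index $j\in S$ and an $S$-good $G$ such that every subinterval of $G$ shattering $J_{S\setminus\{j\}}$ also shatters $t_j$. By compactness, some $K$ members of $J_{S\setminus\{j\}}$ suffice for this implication. By mutual indiscernibility, the lemma then holds with $J'=I_j$ and $J''=J_{S\setminus\{j\}}$.

If there are no such $S,j,G$, then Fact \ref{extract}, applied over $AGt_j$, gives:
\begin{quote}
$(\dagger)$ If $|S|\ge2$ and $j\in S$, every $S$-good interval has an $(S\setminus\{j\})$-good subinterval which does not shatter $t_j$.
\end{quote}
We show that $(\dagger)$ fails for suitable $N$.

\medskip\noindent\emph{Case 1: $T$ is NTP$_2$.} Take $N=n^n+1$, and label all indices but one by the functions $\eta:\{1,\ldots,n\}\to\{1,\ldots,n\}$. Fix $i\le n$. Starting from $F$, use $(\dagger)$ to remove first the indices with $\eta(i)=1$, then those with $\eta(i)=2$, and so on. This gives intervals $G_{i,1}\supseteq\cdots\supseteq G_{i,n+1}$ such that $G_{i,k}$ shatters $t_\eta$ if and only if $\eta(i)\ge k$. For $i,k\le n$ consider the condition on $t$
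\[
\text{``$G_{i,k}$ shatters $t$ and $G_{i,k+1}$ does not''.}
\]
For fixed $i$ these conditions are pairwise inconsistent, while $t_\eta$ satisfies all those with $k=\eta(i)$. They are instances of one formula that does not depend on $n$. By NTP$_2$ and compactness, this is impossible for large $n$.

\medskip\noindent\emph{Case 2: $T$ is rosy.}

\smallskip\noindent\emph{Claim.} An $S$-good interval $G$ contains an increasing sequence, of any small length, of pairwise disjoint $S$-good intervals.

\smallskip\noindent\emph{Proof of the Claim.} Let $p$ be the number of patterns on one member of $J_S$, and fix $n,k$. Put $s=np^k$. Label $p^s$ members of $J_S$ by the functions $f$ from $\{1,\ldots,s\}$ to the set of patterns, and choose $c_i\in G$ with pattern $f(i)$ on the member labelled $f$, for every $f$. The $c_i$ are distinct, and every assignment of patterns to them is induced by some member of $J_S$. Arrange them in increasing order and divide them into $n$ consecutive groups of size $p^k$. We can then choose $k$ members of $J_S$ that are shattered by each group. So $G$ has $n$ disjoint subintervals shattering the same $k$ members, and by indiscernibility these may be any $k$ members. Now apply compactness and Fact \ref{extract}. \hfill$\checkmark$

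\smallskip
Put $G_1=F$ and $B_0=At_1\cdots t_N$. Suppose that $k<N$, that $G_k$ is $\{k,\ldots,N\}$-good, and that $B_{k-1}$ is defined. By the Claim, $G_k$ contains $\{k,\ldots,N\}$-good intervals $H<H'$ whose convex hull avoids $\acl(B_{k-1})$. By $(\dagger)$, choose a $\{k+1,\ldots,N\}$-good $G_{k+1}\subseteq H$ that does not shatter $t_k$.

For $x\in G_{k+1}$, the element $r(x,t_k)$ exists and lies in that convex hull, since $H'$ shatters $t_k$. It lies above $G_{k+1}$, so it is determined by the set of patterns on $t_k$ realized in $[x,\max G_{k+1}]$. Hence it takes only finitely many values as $x$ ranges over $G_{k+1}$. Add these values to $B_{k-1}$ to obtain $B_k$.

Any $x\in G_N$ now satisfies $r(x,t_k)\in B_k\setminus\acl(B_{k-1})$ for all $k<N$. For large $N$ this contradicts Lemma \ref{rosybound}.
\end{proof}

\begin{prop}[Block decomposition]\label{blocks}
Suppose that $X$ has IP, witnessed by $\varphi$. Then there are a definable set $X'\subseteq X$ with IP, a definable map $\pi$ from a subset of $X$ onto $X'$, and an infinite set $Y$ of parameters with the following property: for every $u\in X'$ and all distinct $y,y'\in Y$, the formulas $\varphi(x,y)$ and $\varphi(x,y')$ disagree at some point of $\pi^{-1}(u)$.
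\end{prop}

\begin{proof}
By saturation and Ramsey's theorem, some interval $F$ shatters a $\Q$-indexed $AF$-indiscernible sequence of single parameters for $\varphi$. Apply Lemma \ref{force} with $m=2$, obtaining $G_1,J_1',J_1'',K_1$. Apply it again to $G_1$ and $J_1''$ with $m=K_1$, obtaining $G,J',J'',K$. Let $Y$ be the set of members of $J_1'$, and let $t$ concatenate $K_1$ members of $J'$. Then $G$ shatters $J''$, and:
\begin{enumerate}
\item[(a)] every subinterval of $G$ that shatters $t$ shatters every pair of distinct elements of $Y$;
\item[(b)] every subinterval of $G$ that shatters $K$ members of $J''$ shatters $t$.
\end{enumerate}
Let $R$ be the definable set of elements of $G$ of the form $r(a,t)$ with $a\in G$.

\smallskip\noindent\emph{Claim.} $R$ has IP.

\smallskip\noindent\emph{Proof of the Claim.} For $d\in R$, let $\Gamma_d$ consist of those $x\in G$ for which $d$ is the least element of $R$ that is $\ge x$. Let $\Gamma_\infty$ be the rest of $G$. If $\Gamma$ is one of these sets, then $\Gamma\setminus R$ is convex in $X$. It contains no interval $[a,b]$ shattering $t$, because such an interval contains $r(a,t)\in R$. By (b), $\Gamma\setminus R$ shatters no $K$ members of $J''$. As $\Gamma$ has at most one further point, it shatters no $K+1$ members.

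Let $w_1,\ldots,w_n$ be concatenations of disjoint groups of $K+1$ members of $J''$, and let $p$ be the number of patterns on each. Every $\Gamma$ omits a pattern on every $w_i$. Let $\Delta$ consist of the $p$ formulas $\theta_\varepsilon(d,w)$ saying that some element of $\Gamma_d$ has pattern $\varepsilon$ on $w$. Suppose that $R$ realizes $s(n)$ $\Delta$-types over $w_1,\ldots,w_n$. The sets $\Gamma_d$ with $d$ of a given $\Delta$-type omit the same patterns on each $w_i$, so together they realize at most $(p-1)^n$ patterns on $w_1\cdots w_n$. Since $G$ realizes all patterns,
\[
p^n\le (s(n)+1)(p-1)^n.
\]
Thus $s(n)$ grows exponentially, and $R$ has IP. \hfill$\checkmark$

\smallskip
Partition $R$ according to the pattern on $t$, and let $X'$ be a part with IP. For $d\in X'$ let $B_d=[a,d]$, where $a$ is least in $G$ with $r(a,t)=d$. By the minimality of $r(a,t)$, the element $d$ is the only point of $B_d$ with its pattern on $t$. So if $d<d'$ are in $X'$, then $d\notin B_{d'}$, and $B_d$ and $B_{d'}$ are disjoint. Define $\pi(x)=d$ for $x\in B_d$. Each $B_d$ shatters $t$, so (a) gives the required property.
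\end{proof}

\section{Strong and superrosy theories}

Suppose that $T$ is definably well-ordered, is NTP$_2$ or rosy, and has IP. Iterating Proposition \ref{blocks}, we obtain definable sets $\M=X_0\supseteq X_1\supseteq\cdots$, partial definable surjections $\pi_l$ from $X_l$ onto $X_{l+1}$, formulas $\varphi_l$ and infinite sets $Y_l$. Let $A$ be a small set over which all the $X_l,\pi_l,\varphi_l$ are defined. For $t=(y,y')$ put
\[
h_l(u,t)=\min\{x\in\pi_l^{-1}(u):\varphi_l(x,y)\leftrightarrow\neg\varphi_l(x,y')\},
\]
with $h_l(u,t)=u$ if this set is empty.

\begin{lemma}\label{array}
For every $n$ there are $c\in X_n$ and sequences $(t_{l,j})_{j\in\R}$, for $l<n$, mutually indiscernible over $Ac$, with the following property. For $\eta=(\eta_0,\ldots,\eta_{n-1})\in\R^n$ define
\[
x_n(\eta)=c,\qquad x_l(\eta)=h_l(x_{l+1}(\eta),t_{l,\eta_l}).
\]
Then $\pi_l(x_l(\eta))=x_{l+1}(\eta)$, and the map $j\mapsto h_l(x_{l+1}(\eta),t_{l,j})$ is strictly increasing.
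\end{lemma}

\begin{proof}
Take any $c\in X_n$. From the sets $Y_l$ extract sequences $(y_{l,j,e})$, indexed by $(j,e)\in\R\times\{0,1\}$ in lexicographic order and mutually indiscernible over $Ac$. Two distinct members of the $l$-th sequence still disagree on every fibre of $\pi_l$, since this is a first-order condition over $A$. Put $t_{l,j}=(y_{l,j,0},y_{l,j,1})$. The equation for $\pi_l$ follows.

The element $u=x_{l+1}(\eta)$ is definable from $Ac$ and the sequences of index greater than $l$, so the $l$-th sequence is indiscernible over $Au$. Hence $j\mapsto h_l(u,t_{l,j})$ is constant or strictly monotone. If it had constant value $x$, then $x\in\dcl(Aut_{l,0})$, so $y_{l,1,0}$ and $y_{l,1,1}$ would have the same type over $Ax$. But they disagree at $h_l(u,t_{l,1})=x$. By mutual indiscernibility the direction of monotonicity does not depend on $\eta$, and we reverse the sequence $(t_{l,j})_j$ if necessary.
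\end{proof}

\begin{theorem}\label{superrosy}
Every superrosy definably well-ordered theory is NIP.
\end{theorem}

\begin{proof}
Suppose that the theory has IP, and apply Lemma \ref{array}. Write $x_l=x_l(0,\ldots,0)$, $s_l=t_{l,0}$ and $A_l=As_0\cdots s_{l-1}$. The sequence $(t_{l,j})_j$ is indiscernible over $A_lx_{l+1}$. Therefore, for $l<n$,
\[
x_{l+1}=\pi_l(x_l),\qquad x_l=h_l(x_{l+1},s_l),\qquad x_l\notin\acl(A_lx_{l+1}).
\]
By compactness there are $(x_l,s_l)_{l<\omega}$ satisfying these conditions for every $l$. All the $x_l$ lie in $\dcl(Ax_0)$. So \eqref{meet}, with $c=x_{l+1}$, shows that $x_0$ is thorn-dependent on $s_l$ over $A_l$. The types $\tp(x_0/A_l)$ form an infinite thorn-forking chain, a contradiction.
\end{proof}

For an inp-pattern we need pairwise disjoint definable sets that locate $\eta_l$ from $x_0(\eta)$. The regions between the graphs of the functions $h_l(\cdot,t_{l,j})$ need not be disjoint, because the graphs may cross above points outside our array. The next lemma replaces these regions by nested sets. The maximality argument is in the spirit of the honest definitions of \cite{CS}, with NTP$_2$ in the place of NIP.

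\begin{lemma}\label{chain}
Let $T$ be an NTP$_2$ theory with a $\emptyset$-definable linear order, and let $h(u,t)$ be an $A$-definable function with values in $\M$. There is a finite set $\Sigma$ of formulas $\sigma(u,x;z)$ over $A$ with the following property.

Suppose that $(u_i)_{i\in\R}$ and $(t_j)_{j\in\R}$ are mutually indiscernible over $A$, and that $h(u_i,t_j)$ is strictly increasing in $j$. Then there is an increasing family $(S_j)_{0<j<1}$ of sets defined by instances of a single $\sigma\in\Sigma$, with parameters among the $t_j$ and the $u_i$ with $i\notin(0,1)$, such that for all $i,j,j'\in(0,1)$ with $j\ne j'$,
\begin{equation}\label{cut}
(u_i,h(u_i,t_{j'}))\in S_j\iff j'<j.
\end{equation}
\end{lemma}

\begin{proof}
First fix the two sequences, and write $b(i,j)=h(u_i,t_j)$. To each tuple $t$ associate the partial function $v_t$ from $\R$ to $\R$ given by
\[
v_t(i)=q\iff b(i,q-\varepsilon)<h(u_i,t)<b(i,q+\varepsilon)\text{ for all }\varepsilon>0.
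\]
If $b(i,\alpha)\le h(u_i,t)\le b(i,\beta)$, then $v_t(i)$ is defined and belongs to $[\alpha,\beta]$. Let $V$ be the set of all restrictions of the functions $v_t$. It has the following properties.
\begin{enumerate}
\item[(V1)] A partial function is in $V$ if all its finite restrictions are, by saturation.
\item[(V2)] $V$ is closed under composition on either side with increasing bijections of $\R$, by mutual indiscernibility.
\item[(V3)] $V$ contains the constant functions, as $v_{t_q}$ has constant value $q$.
\item[(V4)] There is a finite bound on $|\ran v|$ for $v\in V$.
\end{enumerate}
To see (V4), suppose that $v$ takes distinct values at $i_1,\ldots,i_n$. By (V2), these values can be moved independently within disjoint intervals. This gives an inp-pattern of depth $n$ in the variable $t$, whose $k$-th row consists of pairwise inconsistent formulas $b(i_k,\alpha)<h(u_{i_k},t)<b(i_k,\beta)$. So NTP$_2$ bounds $n$.

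Call a finite injective partial function $w$ \emph{extendable} if $w\cup(U\times\{q\})\in V$ for some non-empty open interval $U$ disjoint from $\dom w$ and some $q\notin\ran w$. By (V3) and (V4) there is an extendable $w$ of maximal size. By (V2) we may assume that $U=(-1,2)$, that $\ran w$ avoids $(-2,3)$, and that
\begin{equation}\label{const}
w\cup(U\times\{q\})\in V\quad\text{for all }q\in(0,1).
\end{equation}
Fix distinct $a_1,a_2,\ldots\in(1,2)$. For $m\ge1$ and $0<j<1$, let $C_{m,j}$ be the definable set of those $t$ satisfying
\begin{align*}
b(i,w(i)-1/m)&<h(u_i,t)<b(i,w(i)+1/m) &&\text{for }i\in\dom w,\\
b(a_k,0)&\le h(u_{a_k},t)\le b(a_k,j) &&\text{for }k\le m.
\end{align*}
These sets increase with $j$ and decrease with $m$.

\smallskip\noindent\emph{Claim.} There is $m$ such that, for $i\in(0,1)$ and $0<j<j'<1$, no $t\in C_{m,j}$ satisfies $b(i,j')\le h(u_i,t)\le b(i,1)$.

\smallskip\noindent\emph{Proof of the Claim.} By mutual indiscernibility it suffices to treat one triple $i,j,j'$. If no $m$ works, saturation gives $t$ with $v_t\supseteq w$, with $v_t(i)\in[j',1]$, and with $v_t(a_k)\in[0,j]$ for all $k$. By (V4), $v_t$ takes the same value $q$ at infinitely many $a_k$. The function $w'=w\cup\{(i,v_t(i))\}$ is injective, and $q\notin\ran w'$. Every finite subset of $(1,2)$ can be moved into this infinite set of points $a_k$ by an increasing bijection that is the identity outside $(1,2)$. So $w'\cup((1,2)\times\{q\})\in V$ by (V1) and (V2), contrary to the maximality of $w$. \hfill$\checkmark$

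\smallskip
With this $m$, define the increasing family
\[
S_j=\{(u,x):\exists t\in C_{m,j}\ \ x\le h(u,t)\le h(u,t_1)\}.
\]
If $j'>j$, the Claim shows that $(u_i,b(i,j'))\notin S_j$. If $j'<j$, choose $q\in(j',j)$ and, by \eqref{const}, a tuple $t$ with $v_t\supseteq w\cup(U\times\{q\})$. This $t$ witnesses $(u_i,b(i,j'))\in S_j$. So \eqref{cut} holds.

It remains to obtain a finite $\Sigma$. The pairs of sequences satisfying the hypothesis form a type-definable set over $A$. For a given choice of $(w,m)$, mutual indiscernibility reduces \eqref{cut} to its two instances with $i=1/2$ and $\{j,j'\}=\{1/3,2/3\}$, which are expressed by one formula in finitely many members of the sequences. By compactness, finitely many choices of $(w,m)$ serve all pairs of sequences.
\end{proof}

\begin{theorem}\label{strong}
Every strong definably well-ordered theory is NIP.
\end{theorem}

\begin{proof}
A strong theory is NTP$_2$. Suppose that it has IP, and let $\Sigma_l$ be given by Lemma \ref{chain} for $h_l$. Fix $n$ and take the array of Lemma \ref{array}. For $l<n$, apply Lemma \ref{chain} to the sequences $u_i=x_{l+1}(i,\ldots,i)$ and $(t_{l,j})_j$, obtaining sets $S_{l,j}$. For $\eta\in(0,1)^n$ and $j\in(0,1)\setminus\{\eta_l\}$ we have
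\begin{equation}\label{digit}
(x_{l+1}(\eta),x_l(\eta))\in S_{l,j}\iff\eta_l<j.
\end{equation}
Indeed, some automorphism over $Ac$ fixes the $l$-th sequence and all $t_{k,i}$ with $i\notin(0,1)$, and sends $t_{k,\eta_k}$ to $t_{k,1/2}$ for every $k>l$. It preserves $S_{l,j}$ and reduces \eqref{digit} to \eqref{cut}.

Write $\pi^{(l)}=\pi_{l-1}\circ\cdots\circ\pi_0$, with $\pi^{(0)}$ the identity, and fix $0<j_0<j_1<\cdots<1$. Let row $l$ consist of the formulas in $x$
\[
(\pi^{(l+1)}(x),\pi^{(l)}(x))\in S_{l,j_{k+1}}\setminus S_{l,j_k}\qquad(k<\omega).
\]
They are pairwise inconsistent, as the $S_{l,j}$ are nested. Given $k_0,\ldots,k_{n-1}$, choose $\eta_l\in(j_{k_l},j_{k_l+1})$. By \eqref{digit}, $x_0(\eta)$ satisfies the $k_l$-th formula of row $l$ for every $l<n$.

So for every $n$ there is an inp-pattern of depth $n$ whose $l$-th formula belongs to a finite set depending only on $l$. K\"onig's lemma and compactness give an inp-pattern of depth $\omega$, a contradiction.
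\end{proof}

This completes the proof of Theorem A. Together with Fact \ref{nip} it yields the following.

\begin{cor}
Let $M$ be an infinite ultraproduct of finite linearly ordered structures, or an expansion of $(\Z,<)$ or of an infinite ordinal. For every finite $n$, the theory of $M$ has burden $n$ if and only if it has dp-rank $n$. In particular, it is inp-minimal if and only if it is dp-minimal.
\end{cor}

\section{A class of ordered graphs}

In a definably well-ordered graph, every consistent adjacency condition has a least solution above any given point below one of its solutions. We must keep these least solutions from coding too much. The idea is to surround each vertex by auxiliary vertices that realize all adjacency conditions of bounded size, and then to treat the auxiliary vertices in the same way, with a smaller bound.

\begin{const}
Fix $n\ge3$ and let $P_n=\{1,\ldots,n\}$. For $l=n-1,\ldots,0$ let
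\[
P_l=(P_{l+1})^{l+2},
\]
ordered lexicographically, with coordinate maps $p_{l,0},\ldots,p_{l,l+1}:P_l\to P_{l+1}$. Identify $P_{l+1}$ with the diagonal of $P_l$, so that $P_0\supseteq\cdots\supseteq P_n$ as ordered sets. Put $P_l=\emptyset$ for $l>n$, and let $p_{l,k}$ be the identity wherever it has not been defined. Let $M_n$ be the structure on $P_0$ with the order, all the $P_l$ and all the $p_{l,k}$. Its least and greatest elements lie in $P_n$, and we call them \emph{endpoints}.

Define a graph $E$ on $M_n$ as follows: for $l<n$, join each $x\in P_l\setminus P_{l+1}$ to those of $p_{l,1}(x),\ldots,p_{l,l+1}(x)$ that are not endpoints. Let $\mathcal C$ be the class of the finite ordered graphs $(M_n,<,E)$.
\end{const}

Let $M_\omega$ be the ordered sum $M_3+M_4+\cdots$, with an equivalence relation $\sim$ whose classes are the summands. It has order type $\omega$. Its endpoints are those of the summands, and its graph $E$ is the union of their graphs. On a single $M_n$ we let $\sim$ have one class. We do not include $E$ in the language of $M_n$ or $M_\omega$.

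\begin{defn}
A \emph{host} is an NIP structure $N$, in a countable language $L_0$, with a $\emptyset$-definable stably embedded set $P_0$ whose induced structure is either $M_\omega$ or an infinite ultraproduct of the $M_n$. We write $(N,E)$ for its expansion by the corresponding graph on $P_0$.
\end{defn}

Given a host, we work in a monster model of the theory of $(N,E)$. The symbols $\dcl_0$ and $\tp_0$ refer to $L_0$. A \emph{closed} set is a small set $A$ with $\dcl_0(A)=A$. Let $\mathcal P_l=(P_l,<,\sim)$.

\begin{lemma}\label{levels}\
\begin{enumerate}
\item $M_\omega$ and the infinite ultraproducts of the $M_n$ are hosts, and the ultraproducts are rosy.
\item For any host, let $A$ be closed and $\psi(\bar x)$ an $L_0(A)$-formula. For all large $l$, the restriction of $\psi$ to $P_l$ is definable in $\mathcal P_l$ over $A\cap P_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the summands $M_n$ with $n\ge l$, the iterated coordinate maps identify $P_0$ with the set of $(l+1)!$-tuples of $\sim$-equivalent elements of $P_l$, and $P_l$ with the diagonal. Under this identification $<$, $\sim$, the $P_m$ with $m\le l$ and the $p_{m,k}$ with $m<l$ are definable in $\mathcal P_l$. The summands with $n<l$ form a finite set. So every reduct to a finite sublanguage is interpreted in $\mathcal P_l$ for all large $l$.

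Now $\mathcal P_l$ is interdefinable with a coloured linear order, hence NIP \cite[Appendix A]{Si}. In an ultraproduct it is a pure discrete order with endpoints, hence rosy \cite{Ga}. This proves (1), and also (2) when the host is $P_0$ itself. In a general host, the restriction of $\psi$ to $P_0$ is definable in the induced structure with parameters from $P_0$. The lexicographically least suitable tuple of parameters belongs to $A$, so the previous case applies.
\end{proof}

Let $W$ be the set of elements of $\bigcap_{l<\omega}P_l$ that are not endpoints, and put $W(A)=W\cap\dcl_0(A)$. We use three elementary observations.
\begin{enumerate}
\item[(O1)] An $L_0$-elementary map preserves $E$ and its negation on pairs not contained in $W$. Indeed, endpoints have no neighbours, and for each $l$ the restriction of $E$ to pairs not contained in $P_l$ is $L_0$-definable without parameters.
\item[(O2)] In each order $P_l$, an element of $W$ is at infinite distance from all other elements of $W$ and from all endpoints. Indeed, in $M_n$ distinct elements of $P_{l+1}$ are at distance at least $n$ in $P_l$.
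\item[(O3)] Let $B\subseteq P_l$, and let $I$ be a convex subset of a $\sim$-class of $P_l$, no point of which is at finite distance from an element of $B$ or an endpoint. Then all points of $I$ have the same type over $B$ in $\mathcal P_l$. This is the usual Ehrenfeucht--Fra\"iss\'e argument for discrete orders. In particular, every element definable over $B$ in $\mathcal P_l$ is at finite distance from an element of $B$ or an endpoint.
\end{enumerate}

\begin{lemma}\label{onepoint}
Let $A$ be closed and $c\in W\setminus A$.
\begin{enumerate}
\item $W(Ac)=W(A)\cup\{c\}$.
\item For every set $U\subseteq W(A)$ of elements $\sim$-equivalent to $c$, there is a realization of $\tp_0(c/A)$ whose set of neighbours in $W(A)$ is $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $d\in W(Ac)$. Apply Lemma \ref{levels}(2) to the graph of an $L_0(A)$-definable function sending $c$ to $d$. For large $l$, it shows that $d$ is definable in $\mathcal P_l$ over $(A\cap P_l)\cup\{c\}$. By (O3), $d$ is at finite distance from an element of $A$, from $c$, or from an endpoint. In the first case $d\in A$. By (O2), the second gives $d=c$ and the third is impossible.

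(2) Consider the convex subset $I_l=\{x\in P_l:p_{l,0}(x)=c\}$ of $P_l$, which contains $c$. Suppose that a point of $I_l$ were at finite distance from some $z\in P_l$ that is an element of $A$ or an endpoint. Then $c$ would be at finite distance in $P_{l+1}$ from $p_{l,0}(z)$, which is again an element of $A$ or an endpoint. This contradicts $c\notin A$ or (O2). So by (O3) and Lemma \ref{levels}(2), each $\psi\in\tp_0(c/A)$ holds throughout $I_l$ for all large $l$.

Given such a $\psi$ and a finite $U_0\subseteq U$, take a large $l\geq|U_0|$, and let $e$ be an endpoint of the class of $c$. Let $x\in I_l$ have as coordinates $c$, then the elements of $U_0$, then copies of $e$. Since $e\ne c$, we have $x\notin P_{l+1}$, so the neighbours of $x$ in $P_{l+1}$ are exactly the elements of $U_0$. Also $x$ satisfies $\psi$. As $W\subseteq P_{l+1}$, the result follows by compactness.
\end{proof}

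\begin{prop}\label{types}
Let $A\subseteq C$ be closed.
\begin{enumerate}
\item Let $\Gamma$ be a graph on $W(C)$ that agrees with $E$ on $W(A)$ and joins only $\sim$-equivalent elements. Then some $L_0$-elementary map $g$ on $C$ fixes $A$ pointwise and carries $\Gamma$ to the restriction of $E$ to $W(g(C))$.
\item An $L_0$-elementary map on $A$ that preserves $E$ and its negation on $W(A)$ is elementary in the language $L_0\cup\{E\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Define $g$ on the elements of $W(C)\setminus A$ one at a time, closing under $\dcl_0$ at each step. Lemma \ref{onepoint}(2) provides an image with the right $L_0$-type and the right neighbours. By Lemma \ref{onepoint}(1), taking the closure adds no other element of $W$. Finally extend $g$ to $C$ by any $L_0$-elementary map.

(2) Such a map $f$ is a partial isomorphism by (O1). Given a closed $C\supseteq A$, extend it to an $L_0$-elementary map $f'$ on $C$. Apply (1) to $f(A)\subseteq f'(C)$ and the graph transported from $W(C)$ by $f'$. Then $g\circ f'$ is a map of the same kind extending $f$. These maps are closed under inverses, so they form a back-and-forth system.
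\end{proof}

The next proof follows the scheme used for generic predicates in \cite[Section 7]{Ch}: find a row that is indiscernible in a reduct, and then choose the new relation freely.

\begin{theorem}\label{ntp}
For every host $N$, the structure $(N,E)$ is NTP$_2$, and the formula $E(x,y)$ has IP.
\end{theorem}

\begin{proof}
In $M_n$, every set of non-endpoints of $P_n$ is the set of neighbours in $P_n$ of an element of $P_{n-1}$. So $E$ has IP.

Suppose that $\varphi(x,y)$ witnesses the failure of NTP$_2$. Take an inp-pattern for $\varphi$ with $\aleph_1$ mutually indiscernible rows, each indexed by $\omega+\Z+\omega^*$, and let $a$ realize the column with index $0\in\Z$. By Fact \ref{nip}, some row $I=(b_j)$ is $L_0$-indiscernible over $a$. Let $B$ be the part of $I$ indexed by $\omega$ and $\omega^*$. For $j\in\Z$ put $B_j=\dcl_0(Bb_j)$ and $C_j=\dcl_0(aBb_j)$. Then, for distinct $j,k\in\Z$,
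\begin{equation}\label{overlap}
C_j\cap C_k=\dcl_0(aB),\qquad C_j\cap\dcl_0(I)=B_j.
\end{equation}
Indeed, membership in either intersection is witnessed by an equation between $L_0$-definable functions of $a$ and finitely many members of $I$. Keep $j$ and the indices from $B$ fixed, and move the other indices from $\Z$ into $\omega$ or $\omega^*$ without changing the order of the indices involved. By indiscernibility over $a$ the equation remains true, and this gives \eqref{overlap}.

Let $f_j:C_0\to C_j$ be the $L_0$-elementary map fixing $aB$ and sending $b_0$ to $b_j$. Define a graph $\Gamma$ on $W(aI)$ by using $E$ on $W(I)$, using the image of $E$ under $f_j$ on each $W(C_j)$, and adding no other edges. These prescriptions are compatible by \eqref{overlap}. All the $f_j$ are the identity on $\dcl_0(aB)$, and $f_j$ preserves $E$ and its negation on $B_0$ because $I$ is indiscernible in the full language.

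Let $g$ be given by Proposition \ref{types}(1) for $\dcl_0(I)\subseteq\dcl_0(aI)$ and $\Gamma$. By Proposition \ref{types}(2), each $g\circ f_j$ is elementary. It sends $(a,b_0)$ to $(g(a),b_j)$. So $g(a)$ satisfies $\varphi(x,b_j)$ for all $j\in\Z$, contradicting the inconsistency of the row.
\end{proof}

\begin{theorem}\label{class}
Every infinite ultraproduct of members of $\mathcal C$ is NTP$_2$ and rosy, and is neither NIP nor simple.
\end{theorem}

\begin{proof}
The ultraproduct is a reduct of $(N,E)$, where $N$ is an infinite ultraproduct of the $M_n$. It is not simple, since it has an infinite linear order. By Theorem \ref{ntp}, it remains to show that $(N,E)$ is rosy.

Both $N$ and $(N,E)$ eliminate imaginaries, by choosing lexicographically least representatives. By Lemma \ref{levels}(1), thorn-independence in the language $L_0$ is a strict independence relation for the theory of $N$. All the axioms other than extension pass at once to the theory of $(N,E)$.

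For extension, suppose that $a$ is independent from $B$ over $C$ in this sense, where $C\subseteq B\subseteq B'$. Choose an $L_0$-elementary map $f$ on $\dcl_0(aB)$, fixing $B$, with $f(a)$ independent from $B'$ over $C$. Then $\dcl_0(f(a)B)\cap\dcl_0(B')=\dcl_0(B)$. So $E$ on $W(B')$ is compatible with the image of $E$ under $f$ on $W(f(a)B)$. Apply Proposition \ref{types}(1), over $\dcl_0(B')$, to the graph on $W(f(a)B')$ with just these edges. For the resulting $g$, the map $g\circ f$ is elementary and fixes $B$, and $g(f(a))$ is still independent from $B'$ over $C$. Thus $(N,E)$ is rosy by Fact \ref{rosy}(1).
\end{proof}

\begin{rmk}
In agreement with Theorem A, the structure $(N,E)$ is not strong. The functions $p_{l,1}\circ p_{l-1,0}\circ\cdots\circ p_{0,0}$, for $l<\omega$, take infinitely many values independently of one another.
\end{rmk}

\section{Expansions of the integers and of the real field}

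Let $\mathrm{Fac}=\{k!:k\ge1\}$. We use the following known results.

\begin{fact}\label{ambient}\
\begin{enumerate}
\item The structures $(\Z,+,<,\mathrm{Fac})$ and $(\R,+,\cdot,<,2^\Z)$ are NIP \textup{(\cite{LP,To} and \cite[Theorem 6.5]{GH})}.
\item Let $D$ be a $\emptyset$-definable stably embedded set in an NIP structure $N$, and let $D'$ be an NIP expansion of its induced structure. Then the expansion of $N$ by the relations of $D'$ is NIP, and in it $D$ is stably embedded with induced structure $D'$ \textup{(the last proposition of \cite[Section 2]{JS} and its proof)}.
\end{enumerate}
\end{fact}

\begin{theorem}\label{reals}
Each of $(\N,<)$, $(\Z,+,<)$ and $(\R,+,\cdot,<)$ has an NTP$_2$ expansion by a graph with IP. In the last case the edge relation is closed and discrete in $\R^2$.
\end{theorem}

\begin{proof}
Copy $M_\omega$ onto $\mathrm{Fac}$ by the order isomorphism. By Lemma \ref{embedded} below and Fact \ref{ambient}, the resulting expansion $\mathcal Z$ of Presburger arithmetic is a host. Now copy $\mathcal Z$ onto $2^\Z$ by $k\mapsto2^k$. By the same two results, the resulting expansion $\mathcal R$ of the real field is NIP, and $2^\Z$ is stably embedded in it with induced structure $\mathcal Z$. Hence $\mathcal R$ is a host, with $P_0=\{2^{k!}:k\ge1\}$.

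Apply Theorem \ref{ntp} to the hosts $M_\omega$, $\mathcal Z$ and $\mathcal R$, and take reducts. In the last case $E$ is a subset of the closed discrete set $P_0^2$.
\end{proof}

Theorems \ref{class} and \ref{reals} together give Theorem B.

\section{Appendix}

The following lemma comes from the standard back-and-forth proofs of quantifier elimination; for the real field see \cite{vdD}. We include the argument in the form that we need.

\begin{lemma}\label{embedded}
The set $\mathrm{Fac}$ is stably embedded in $(\Z,+,<,\mathrm{Fac})$, with induced structure $(\mathrm{Fac},<)$. The set $2^\Z$ is stably embedded in $(\R,+,\cdot,<,2^\Z)$, with induced structure $(2^\Z,\cdot,<)$.
\end{lemma}

\begin{proof}
Work in a saturated model of either theory. Let $D$ be the predicate, equipped with the structure named in the statement. By the \emph{base} we mean the reduct without $D$; it has definable Skolem functions. For $y>0$ let $\lambda(y)$ be the largest element of $D$ that is at most $y$. Call a small elementary substructure of the base \emph{full} if it is closed under $\lambda$ and under successor and predecessor in $D$.

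Fix an automorphism $\sigma$ of $D$. Consider the base isomorphisms $f:H\to H'$ between full substructures that agree with $\sigma$ on $D\cap H$. They commute with $\lambda$, since $y$ lies between $\lambda(y)$ and its successor. So they preserve $D$. We show that they form a back-and-forth system.

First let $\Gamma\preceq D$ be small and contain $D\cap H$. We claim that $f\cup\sigma|_\Gamma$ extends to a map of the same kind.

In the first structure, the elements of $\Gamma\setminus H$ are divisible, and they lie in distinct archimedean classes that do not meet $H$. So each non-zero element of $H+\operatorname{span}_\Q(\Gamma\setminus H)$ has a dominant summand. Which summand dominates is determined by $\lambda$ on $H$ and the order on $D$. Hence the linear extension of $f\cup\sigma|_\Gamma$ preserves the order. Its domain and image are full, because the $\lambda$-value of a positive element is within one step of that of its dominant summand.

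In the second structure, let $v$ be the archimedean valuation. We have $v(H^\times)=v(D\cap H)$, and the kernel of $v$ on $D$ is the group $2^\Z$ of standard powers. So a non-empty sum $\sum h_i\gamma_i$, with $h_i\in H^\times$ and the $\gamma_i\in\Gamma$ in distinct cosets of $D\cap H$, has a dominant summand. It is the one for which $\lambda(|h_i|)\gamma_i$ is largest. Hence $f\cup\sigma|_\Gamma$ extends to an isomorphism of ordered fields, and then to the real closures. These are full: the real closure of $H(\Gamma)$ has value group $v(\Gamma)$, since $v(\Gamma)\cong\Gamma/2^\Z$ is divisible, and likewise for its image.

Now let $x$ be arbitrary. After applying the preceding step $\omega$ times, we may assume that the definable closure $H_1$ of $Hx$ in the base has all its $\lambda$-values in $H$. Then $H_1$ is full. Extend $f$ to $H_1$ by any elementary map of the base. Each positive element of $H_1$ lies between two consecutive elements of $D$ that belong to $H$, so the image is full as well. The reverse direction is symmetric.

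All these maps are therefore elementary. Starting from the identity on a full $H$, we see that two tuples of $D$ with the same type over $D\cap H$ in $D$ have the same type over $H$ in the whole structure. By compactness, every $H$-definable relation on $D$ is definable in $D$ over $D\cap H$. Every small set lies in a full $H$, so $D$ is stably embedded. Taking for $H$ the standard integers, or the real algebraic numbers, identifies the induced structure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad1} H. Adler, \emph{Strong theories, burden, and weight}, preprint, 2007.

\bibitem{Ad2} H. Adler, \emph{A geometric introduction to forking and thorn-forking}, J. Math. Log. 9 (2009).

\bibitem{AG} P. And\'ujar Guerrero, \emph{NTP$_2$ topological structures}, arXiv:2604.24522.

\bibitem{Tw} \'E. Bonnet, U. Giocanti, P. Ossona de Mendez, P. Simon, S. Thomass\'e and S. Toru\'nczyk, \emph{Twin-width IV: ordered graphs and matrices}, J. ACM 71 (2024).

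\bibitem{Ch} A. Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic 165 (2014).

\bibitem{CS} A. Chernikov and P. Simon, \emph{Externally definable sets and dependent pairs}, Israel J. Math. 194 (2013).

\bibitem{CEHJR} G. Conant, C. d'Elb\'ee, Y. Halevi, L. Jimenez and S. Rideau-Kikuchi, \emph{Enriching a predicate and tame expansions of the integers}, arXiv:2203.07226.

\bibitem{DG} A. Dolich and J. Goodrick, \emph{Strong theories of ordered Abelian groups}, Fund. Math. 236 (2017).

\bibitem{vdD} L. van den Dries, \emph{The field of reals with a predicate for the powers of two}, Manuscripta Math. 54 (1985).

\bibitem{EO} C. Ealy and A. Onshuus, \emph{Characterizing rosy theories}, J. Symbolic Logic 72 (2007).

\bibitem{Ga} D. Garc\'ia, \emph{Ordered asymptotic classes of finite structures}, arXiv:1410.2615.

\bibitem{GH} A. G\"unayd{\i}n and P. Hieronymi, \emph{Dependent pairs}, J. Symbolic Logic 76 (2011).

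\bibitem{JS} F. Jahnke and P. Simon, \emph{NIP henselian valued fields}, Arch. Math. Logic 59 (2020); arXiv:1606.08472.

\bibitem{LP} Q. Lambotte and F. Point, \emph{On expansions of $(\Z,+,0)$}, Ann. Pure Appl. Logic 171 (2020).

\bibitem{MS} D. Macpherson and C. Steinhorn, \emph{One-dimensional asymptotic classes of finite structures}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{En} \emph{NIP and distality of enriched structures, and tame expansions of $(\N,<)$ and the real field}, arXiv:2612.48909.

\bibitem{On} A. Onshuus, \emph{Properties and consequences of thorn-independence}, J. Symbolic Logic 71 (2006).

\bibitem{SS} S. Shelah and P. Simon, \emph{Adding linear orders}, J. Symbolic Logic 77 (2012).

\bibitem{Si} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{To} M. Tong, \emph{Distal expansions of Presburger arithmetic by a sparse predicate}, arXiv:2401.07998.

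\bibitem{Wa} E. Walsberg, \emph{Externally definable quotients and NIP expansions of the real ordered additive group}, arXiv:1910.10572.

\end{thebibliography}
\end{document}
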